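\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Orb}{\Omega^{\mathrm{orb}}}

\begin{document}

\title[Nonbounding orbifolds]{Nonbounding orbifolds and torsion in oriented orbifold cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are closed oriented orbifolds of odd dimension that bound no compact oriented orbifold, and that the oriented orbifold cobordism ring has torsion of every order. More precisely, for each $\ell\geq 2$, the cobordism group in every sufficiently large dimension contains an infinite direct sum of copies of $\Z/\ell$. The obstruction is a cup product on a two- or three-dimensional $\Gamma$-sector, where $\Gamma$ is a suitable finite group. Zero-dimensional sectors give summands of order two in every even dimension $n\geq 4$ other than $6$.
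\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In the oriented cobordism ring of manifolds, every torsion class has order at most two (see \cite{wall}). In particular, two copies of a closed oriented manifold of odd dimension always bound. Much less is known about the cobordism ring $\Orb_\ast$ of closed oriented orbifolds. In \cite{druschel1}, Druschel computed $\Orb_\ast\otimes\Q$ by means of generalized Pontryagin numbers and deduced that some nonzero multiple of each odd-dimensional oriented orbifold bounds. In \cite{druschel2}, she proved that no multiple is needed in dimension three, a result that \'Angel recovered from a spectral sequence in \cite{angel}. She later introduced a mod $2$ homology of local groups as a tool for studying torsion \cite{druschel3}, and Pardon has placed orbifold bordism in a homotopy-theoretic framework \cite{pardon}.

These works leave open whether every closed oriented orbifold of odd dimension bounds and, more generally, what torsion occurs in $\Orb_\ast$. To our knowledge, neither a nonbounding example of odd dimension nor a class of finite order greater than two has been known.

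In \cite{farsiseaton}, Farsi and Seaton associated to an orbifold $Q$ and a finitely generated group $\Gamma$ the {\bf space of $\Gamma$-sectors}, whose points are conjugacy classes of homomorphisms from $\Gamma$ to the local groups of $Q$. Unlike the singular strata, the sectors of a closed orbifold are closed. Their obstruction to nonvanishing vector fields comes from evaluating a classical invariant on each sector, with $\Gamma$ large enough to map onto the local groups. We apply this idea to cobordism. We take $\Gamma$ to be an entire local group, designed so that its symmetries equip the corresponding sector with a principal bundle for a prescribed finite group $P$. If $Q$ bounds, then the sector bounds together with this bundle. In this way, a question about orbifolds of large dimension with arbitrary singularities becomes a question about orbifolds of dimension three or four. The outcome is as follows.

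\begin{theorem}
\label{thrm-main}
For each integer $\ell\geq 2$, there is an $n(\ell)$ such that $\Orb_n$ contains an infinite direct sum of copies of $\Z/\ell$ for every $n\geq n(\ell)$. For $\ell=3$, the conclusion holds for every odd $n\geq 1467$. In particular, in each such dimension there is a closed oriented orbifold that is not the boundary of a compact oriented orbifold.
\end{theorem}

The examples are quotients of closed manifolds by finite groups. They are stably almost complex, so the cobordism ring of stably almost complex orbifolds is not concentrated in even degrees either. We have not optimized the bound $1467$, and we do not determine the least odd dimension in which a nonbounding orbifold exists. We also prove Theorem \ref{thrm-two}, which exhibits classes of order two beginning in dimension four. Its proof counts singular points modulo $2$, an idea due to Druschel \cite{druschel3}.

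Two other ingredients have antecedents. Singular sets equipped with a reduction of the normal bundle to a normalizer already underlie the rational invariants of \cite{druschel1} and the spectral sequence of \cite{angel}. In addition, Samperton \cite{samperton} and \'Angel, Samperton, Segovia, and Uribe \cite{assu} used the Bogomolov multiplier to find free actions on surfaces that do not bound equivariantly. The two-dimensional case of Lemma \ref{lem-vanishing} is an orbifold version of their obstruction. Our groups $P$ are modeled on the $p$-groups of class two that Saltman \cite{saltman} and Peyre \cite{peyre} used for Noether's problem. We give the arguments we need in full.

The paper is organized as follows. Section \ref{sec-definitions} defines the reduced sectors and the cup product invariant. Section \ref{sec-properties} establishes restrictions on sectors of small dimension and shows that any closed oriented manifold with a finite principal bundle occurs as a sector. Theorems \ref{thrm-main} and \ref{thrm-two} are proved in Section \ref{sec-obstruction}.

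All orbifolds are smooth and effective, and no restriction is placed on the local groups of a cobordism. Allowing noneffective cobordisms would not change the results, because a connected orbifold with an effective boundary component is effective.

\section{Definitions}
\label{sec-definitions}

\subsection{The Reduced Sectors of an Orbifold}
\label{subsec-sectors}

Let $X$ be a compact oriented $n$-orbifold, possibly with boundary, and let $|X|$ be its underlying space. Fix a Riemannian metric that is a product near the boundary. Each point $x$ has a linear chart $B_x/G_x$, where $B_x$ is a ball or half-ball in a Euclidean space $T_x$ and $G_x\subset SO(T_x)$ is the local group. The space $|X|$ can be triangulated compatibly with its strata (see \cite{moerdijkpronk}), and its singular set has codimension at least two. Hence it has a fundamental class in $H_n(|X|,|\partial X|;\Z)$ whose boundary is the fundamental class of $|\partial X|$.

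For a finite group $P$, a {\bf principal $P$-bundle} over $X$ is a compatible family of $G_x$-equivariant principal $P$-bundles over the charts. It determines homomorphisms $\rho_x\colon G_x\to P$ up to conjugacy. If all the $\rho_x$ are trivial, then the bundle descends to an ordinary principal bundle over $|X|$.

\begin{definition}[Model]
A {\bf model} is a finite subgroup $G\subset SO(V)$, where $V$ is an oriented Euclidean space and $V^G=0$. We write $N(G)$ for the normalizer of $G$ in $O(V)$. The model is {\bf chiral} if $N(G)\subset SO(V)$.
\end{definition}

\begin{definition}[Reduced $G$-sector]
\label{def-sector}
Let $G\subset SO(V)$ be a model. A subgroup $K\leq G_x$ {\bf has type $G$} if
\begin{enumerate}
\item[(i)] there is a linear isometry $e$ from $V$ onto $(T_x^K)^\perp$ with $eGe^{-1}=K$, and
\item[(ii)] every element of $G_x$ that fixes $T_x^K$ pointwise belongs to $K$.
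\end{enumerate}
The {\bf reduced $G$-sector} $X_G$ is the set of pairs consisting of a point $x\in|X|$ and a conjugacy class of subgroups of $G_x$ of type $G$.
\end{definition}

In the language of \cite{farsiseaton}, take $\Gamma=G$ and select the $\Gamma$-sectors consisting of homomorphisms whose images have type $G$. Then $X_G$ is obtained by identifying homomorphisms with the same image and passing to the effective orbifold.

\begin{lemma}
\label{lem-sector}
Let $G\subset SO(V)$ be a model with $\dim V=k$. Then $X_G$ is a compact effective orbifold of dimension $n-k$, possibly empty, and $\partial(X_G)=(\partial X)_G$. If $G$ is chiral, then $X_G$ is oriented. A continuous homomorphism $r\colon N(G)\to P$ to a finite group with $r(G)=1$ determines a principal $P$-bundle over $X_G$. The orientation and the bundle are compatible with passage to the boundary.
\end{lemma}

\begin{proof}
For $y\in B_x$, the group $G_y$ is the stabilizer of $y$ in $G_x$. A subgroup $K\leq G_y$ has type $G$ at $y$ if and only if it has type $G$ at $x$. Indeed, the normal representation of $K$ is constant along the connected set $B_x^K$, and the pointwise stabilizer of $B_x^K$ is the same in $G_x$ as in $G_y$. The part of $X_G$ over $B_x/G_x$ is therefore
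\[
\Big(\bigsqcup_{K}B_x^K\Big)\Big/G_x,
\]
where $K$ runs over the subgroups of $G_x$ of type $G$. This description is natural under embeddings of charts. It gives $X_G$ an orbifold structure with charts $B_x^K$ and groups $N_{G_x}(K)/K$, and these groups act effectively by (ii). Covering $|X|$ by the images of finitely many smaller closed balls shows that $X_G$ is compact. At a boundary point, $G_x$ fixes the normal direction. Thus $B_x^K$ is a half-ball, and (i) and (ii) have the same meaning for $X$ and $\partial X$.

Over $B_x^K$, the isometries $e$ in (i) form a principal $N(G)$-bundle $\mathcal{E}$, on which $N_{G_x}(K)$ acts by composition on the left. If $G$ is chiral, then all such $e$ induce the same orientation of the normal space. We orient $B_x^K$ so that its orientation followed by the normal orientation is that of $X$. Finally, for $g\in K$ we have $ge=e(e^{-1}ge)$ with $e^{-1}ge\in G$. So $K$ acts trivially on $\mathcal{E}\times_{N(G)}P$, and these bundles define a principal $P$-bundle over $X_G$. Both constructions commute with restriction to the boundary.
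\end{proof}

\subsection{Admissible Groups and the Cup Product Invariant}
\label{subsec-admissible}

Let $m>1$ be a power of a prime $p$, and let $A=(\Z/m)^\nu$ with $\nu\geq 3$. We denote the coordinate classes by $x_1,\ldots,x_\nu\in H^1(BA;\Z/m)$.

\begin{definition}[Admissible group]
\label{def-admissible}
A finite group $P$ with a homomorphism $\alpha\colon P\to A$ is {\bf admissible} if every $g\in P$ with $\alpha(g)\neq 0$ satisfies the following.
\begin{enumerate}
\item[(i)] The image under $\alpha$ of the centralizer of $g$ is cyclic.
\item[(ii)] The element $g$ is not conjugate to $g^{-1}$, and $g^3\neq 1$.
\end{enumerate}
\end{definition}

By (ii), the elements of order $2$ or $3$ lie in the kernel of $\alpha$.

\begin{definition}[Cup product invariant]
Let $F$ be a closed oriented manifold of dimension $d\in\{2,3\}$ with a principal $P$-bundle, and let $f\colon F\to BA$ classify the $A$-bundle induced by $\alpha$. We set
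\[
I(F)=\langle x_1\cdots x_d,\,f_\ast[F]\rangle\in\Z/m.
\]
\end{definition}

This number is additive under disjoint union and changes sign with the orientation.

\section{Topological Properties of the Reduced Sectors}
\label{sec-properties}

For a general group $P$, the number $I(F)$ does not obstruct bounding an orbifold. For instance, a torus with any principal bundle bounds a solid torus with a singular core. We first show that admissibility rules out such fillings.

\begin{lemma}
\label{lem-vanishing}
Let $(P,\alpha)$ be admissible and let $d\in\{2,3\}$. Let $X$ be a compact oriented $(d+1)$-orbifold with a principal $P$-bundle, and suppose that $F=\partial X$ is a manifold. Then $8I(F)=0$.
\end{lemma}

\begin{proof}
Call a point $x$ {\bf active} if $\alpha\rho_x$ is nontrivial. The active points form a closed subset of the interior of $X$. We will cut them out and examine the boundary that this creates.

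If $d=2$, let $X_1=X$. If $d=3$, there are finitely many points $v$ whose local group fixes no nonzero vector. In this case, let $X_1$ be the complement of small disjoint open balls $B_v/G_v$ about these points, so that $\partial X_1$ consists of $F$ and the orbifolds $S^3/G_v$. In either case, every local group of $X_1$ is conjugate to a subgroup of $SO(3)$.

A noncyclic finite subgroup of $SO(3)$ is generated by elements of orders $2$ and $3$. Hence the local group at an active point of $X_1$ is a cyclic group of rotations. It follows that the active set $\Sigma$ of $X_1$ is a compact manifold of codimension two, transverse to the $S^3/G_v$. Remove a thin open tubular neighborhood of $\Sigma$ and call the result $X_2$. The frontier of this neighborhood is a circle bundle $S\to\Sigma$ consisting of nonsingular points.

There are no active points in $X_2$, so the induced $A$-bundle descends to $|X_2|$. Let $f\colon|X_2|\to BA$ classify it. Writing $|\partial X_2|=F\sqcup F'$, we have
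\begin{equation}
\label{eq-homologous}
f_\ast[F]=-f_\ast[F']\quad\text{in }H_d(BA;\Z).
\end{equation}

Let $S_0$ be a component of $S$, and let $g\in P$ be the holonomy around a fiber. Then $g$ is the image of a generator of an active local group, so $\alpha(g)\neq 0$. Every element of $\pi_1(S_0)$ conjugates the class of the fiber to itself or its inverse. By Definition \ref{def-admissible}(ii), the image of $\pi_1(S_0)$ in $P$ must centralize $g$. By Definition \ref{def-admissible}(i),
\begin{equation}
\label{eq-cyclic}
f_\ast\pi_1(S_0)\text{ is a cyclic subgroup of }A.
\end{equation}
A homomorphism from $\Z^2$ to a finite cyclic group kills a primitive vector. Thus the restriction of $f$ to any $2$-torus in $S$ extends over a solid torus. If $d=2$, then $F'=S$ is a union of tori, and Equation \ref{eq-homologous} gives $I(F)=0$.

Now let $d=3$. Then $F'$ is the union of $S$ and the $3$-manifolds $L_v=|S^3/G_v|\cap|X_2|$, glued along the tori of $\partial S$. Cut $F'$ along each of these tori and attach to the two sides oppositely oriented copies of a solid torus over which $f$ extends. This changes neither the total homology class in $BA$ nor the image of the fundamental group of any piece. So $f_\ast[F']$ is a sum of classes, each coming from $H_3(BD;\Z)$ for a subgroup $D\leq A$. For a component of $S$, we may take $D$ to be cyclic by \eqref{eq-cyclic}. For $L_v$, we may take $D=\alpha\rho_v(G_v)$, since the $A$-bundle over the closed ball about $v$ reduces to this group.

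It remains to check that $8x_1x_2x_3$ restricts to zero on each such $D$. If $D$ is generated by two elements, then so is $H^1(BD;\Z/m)$. A product of three classes of degree one is then a sum of monomials with a repeated factor, and graded commutativity gives $2x_1x_2x_3|_{BD}=0$.

The $p$-group $\alpha\rho_v(G_v)$ is the image of a Sylow $p$-subgroup of $G_v\subset SO(4)$. A finite $p$-subgroup of a compact connected Lie group normalizes a maximal torus \cite{borelserre}. As $SO(4)$ has rank two and Weyl group of order four, $\alpha\rho_v(G_v)$ has a subgroup of index dividing four that is generated by two elements. Transfer from this subgroup shows that $8x_1x_2x_3$ vanishes on $\alpha\rho_v(G_v)$. Equation \ref{eq-homologous} completes the proof.
\end{proof}

For sectors of dimension zero, we have a simpler statement.

\begin{lemma}
\label{lem-parity}
Let $G\subset SO(V)$ be a model with $\dim V=n$. Suppose that $h^2\notin G$ for every $h\in N(G)$ with $\det h=-1$. Then the number of points of $Q_G$, taken modulo $2$, defines a homomorphism $\Orb_n\to\Z/2$.
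\end{lemma}

\begin{proof}
Suppose that $Q=\partial X$. By Lemma \ref{lem-sector}, $X_G$ is a compact effective $1$-orbifold with boundary $Q_G$. At a singular point of $X_G$, some $g\in N_{G_x}(K)$ reverses the line $T_x^K$. Since $\det g=1$, it also reverses the orientation of $(T_x^K)^\perp$. Moreover, $g^2\in K$ by Definition \ref{def-sector}(ii). This contradicts the hypothesis on $G$. Hence $X_G$ is a compact $1$-manifold and has an even number of boundary points.
\end{proof}

We next construct chiral models with prescribed symmetry. Chirality will come from the group
\[
G_0=\langle a,b\mid a^7=b^9=1,\ bab^{-1}=a^2\rangle
\]
of order $63$. Let $\omega$ be the character of $G_0$ with $\omega(a)=1$ and $\omega(b)=e^{2\pi i/3}$. Let $W$ be the unitary representation induced from a faithful character of $\langle a,b^3\rangle\cong\Z/21$. Then $W$ is faithful and irreducible of complex dimension three, $W^{a}=0$, and $b^3$ acts on $W$ by a nonreal scalar.

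\begin{lemma}
\label{lem-chiral}
Let $G_0$ act on $V=W\oplus\C^j$, where $j\geq 0$ and the action on $\C^j$ is by $\omega$. Then every element of $O(V)$ that normalizes $G_0$ is complex linear and preserves both summands.
\end{lemma}

\begin{proof}
Let $h$ be such an element and $\psi$ the automorphism of $G_0$ that it induces. The subgroup $\langle a\rangle$ is characteristic, so $h$ preserves $V^a=\C^j$ and its orthogonal complement $W$. Since $\psi(b)$ acts on $\langle a\rangle$ by squaring, $\psi(b)=a^sb^t$ with $t\equiv 1\pmod 3$. Therefore
\[
\omega(\psi(b))=\omega(b)\qquad\text{and}\qquad\psi(b^3)=a^{s(1+2+4)}b^{3t}=b^3.
\]
On each summand, then, $h$ commutes with multiplication by a nonreal scalar.
\end{proof}

\begin{lemma}
\label{lem-models}
Let $P$ be a nontrivial finite group and let $k\geq 2|P|+6$ be even. There are a Hermitian space $V$ of real dimension $k$, an inclusion $P\subset U(V)$, and an infinite sequence of models $G\subset U(V)$, the order of none dividing that of another, each with the following properties.
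\begin{enumerate}
\item[(i)] We have $P\subset N(G)\subset U(V)$. In particular, $G$ is chiral.
\item[(ii)] There is a continuous homomorphism $r\colon N(G)\to P$ that is trivial on $G$ and the identity on $P$.
\item[(iii)] The reduced $G$-sector of $\PP(V\oplus\C)/G$ is a single point, lying over $o=[0:1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=W\oplus\C^P\oplus\C^{k/2-3-|P|}$. The group $G_0$ acts as in Lemma \ref{lem-chiral}, by $\omega$ on the last two summands. The group $P$ permutes the coordinate lines $\C_y$, $y\in P$, of the middle summand by left translation and acts trivially on the other summands.

Choose nontrivial generators $s_1,\ldots,s_t$ of $P$. Choose distinct primes $q_1,\ldots,q_t>7$ and elements $\eta_j\in(\Z/q_j)^\times$ such that $\eta_j$ has the same order as $s_j$. Set
\[
G_j=\{\varphi\colon P\to\C^\times \mid \varphi(y)^{q_j}=1\text{ and }\varphi(ys_j)=\varphi(y)^{\eta_j}\text{ for all }y\in P\}.
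\]
We let $G_j$ act diagonally on $\C^P$ and trivially on the other summands. The groups $G_0,\ldots,G_t$ commute with one another and have pairwise coprime orders. They generate a model
\[
G=G_0\times G_1\times\cdots\times G_t\subset U(V)
\]
in which each factor is characteristic. By Dirichlet's theorem, there are infinitely many pairwise disjoint choices of $\{q_1,\ldots,q_t\}$. These give the required sequence.

The group $P$ commutes with $G_0$ and normalizes each $G_j$. Together with Lemma \ref{lem-chiral}, this proves (i).

For $j\geq 1$, the group $G_j$ acts on $\C_y$ by the character $\chi_{j,y}(\varphi)=\varphi(y)$. The values of $\varphi$ may be chosen freely among the $q_j$th roots of unity on a set of representatives of the cosets $y\langle s_j\rangle$. It follows that for fixed $j$, the characters $\chi_{j,y}$ are nontrivial and distinct, and
\begin{equation}
\label{eq-cayley}
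\chi_{j,z}=\chi_{j,y}^{\eta_j}\quad\Longleftrightarrow\quad z=ys_j.
\end{equation}
An element $h\in N(G)$ is complex linear and normalizes each $G_j$. It therefore permutes the lines $\C_y$, say by a permutation $\sigma$ of $P$, and this permutation preserves the relations \eqref{eq-cayley}. Thus $\sigma(ys_j)=\sigma(y)s_j$ for all $y$ and $j$, so $\sigma$ is left translation by $\sigma(1)$. Setting $r(h)=\sigma(1)$ proves (ii).

The local groups of $\PP(V\oplus\C)/G$ are subgroups of $G$, so only points fixed by all of $G$ can contribute to the reduced $G$-sector. The tangent representation at $o$ is $V$, so $o$ contributes one point. Any other fixed point is a $G$-invariant line $L\subset V^a$. As $|P|\geq 2$, there is a coordinate line $\C_y$ whose character differs from that of $L$. Then $\operatorname{Hom}(L,\C_y)$ lies in the normal space at $L$ to the fixed set of $G$, and $G_0$ acts trivially on it. Since $V^{G_0}=0$ and $G_0$ is characteristic, Definition \ref{def-sector}(i) fails at $L$. This proves (iii).
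\end{proof}

Let $G$ be one of these models. Given a compact oriented manifold $F$ with a principal $P$-bundle $\tilde F\to F$, define
\begin{equation}
\label{eq-construction}
Q(F,G)=\big(\tilde F\times\PP(V\oplus\C)\big)\big/(G\rtimes P),
\end{equation}
where $P$ acts diagonally and $G$ acts on the second factor. This is a compact oriented orbifold of dimension $\dim F+k$ with boundary $Q(\partial F,G)$.

\begin{lemma}
\label{lem-realization}
The reduced $G$-sector of $Q(F,G)$, with its orientation and the bundle determined by $r$, is $F$ with the bundle $\tilde F$. If $G'$ is a different model in the sequence, then the reduced $G'$-sector is empty. If $F$ is closed of dimension $2$ or $3$, then the cobordism class of $Q(F,G)$ is annihilated by $|P|$.
\end{lemma}

\begin{proof}
As $P$ acts freely on $\tilde F$, the orbifold $Q(F,G)$ is locally the product of an open subset of $F$ with $\PP(V\oplus\C)/G$. By Lemma \ref{lem-models}(iii), its reduced $G$-sector is $(\tilde F\times\{o\})/P=F$. The bundle $\mathcal{E}$ in the proof of Lemma \ref{lem-sector} is associated to $\tilde F$ by the inclusion $P\subset N(G)$. Since $r$ is the identity on $P$, the resulting $P$-bundle is $\tilde F$. The second assertion holds because $|G'|$ does not divide $|G|$.

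The oriented cobordism groups of manifolds vanish in dimensions $1$, $2$, and $3$. So for $d=2,3$ we have $\Omega_d^{SO}(BP)\cong H_d(BP;\Z)$, which is annihilated by $|P|$. Hence $|P|$ copies of $F$ bound an oriented manifold over which the bundle extends. Applying \eqref{eq-construction} to this manifold proves the last assertion.
\end{proof}

\section{The Reduced Sectors as Obstructions to Bounding}
\label{sec-obstruction}

We now combine the preceding lemmas. Subsection \ref{subsec-main} uses sectors of dimensions two and three to prove Theorem \ref{thrm-main}, and Subsection \ref{subsec-two} uses sectors of dimension zero.

\subsection{Torsion of Every Order}
\label{subsec-main}

What remains is to find admissible groups for which $I$ does not vanish. We do this in two claims: Claim \ref{clm-groups} supplies the groups, and Claim \ref{clm-manifolds} supplies the manifolds.

Let $m>1$ be a power of $p$. Set $c=m^2/p$ if $p$ is odd and $c=m^2$ if $p=2$. Note that $m$ divides $c$, and let $R=\Z/c^2$. We write $e_i$ for the standard basis vectors of a free $R$-module. Define
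\[
P_3=R^3,\qquad u\cdot v=u+v+c\,(u\times v),
\]
where $\times$ is the cross product. With $\theta=e_1\wedge e_2+e_3\wedge e_4$, define
\[
P_2=R^4\times(\Lambda^2R^4/R\theta),\qquad (u,z)\cdot(v,w)=(u+v,\,z+w+u\wedge v).
\]
The first product is associative because $c^2=0$ in $R$, and the second because $u\wedge v$ is bilinear. In both groups, the $j$th power of an element is its multiple by $j$. The commutators are
\begin{equation}
\label{eq-commutators}
[u,v]=2c\,(u\times v)\qquad\text{and}\qquad[(u,z),(v,w)]=(0,\,2u\wedge v),
\end{equation}
and they are central. We call $u$ the {\bf vector part} of $u\in P_3$ or of $(u,z)\in P_2$. Reducing the vector part modulo $c$ is a homomorphism. Reducing it modulo $m$ defines homomorphisms $\alpha\colon P_3\to(\Z/m)^3$ and $\alpha\colon P_2\to(\Z/m)^4$.

\begin{claim}[The Groups]
\label{clm-groups}
The pairs $(P_2,\alpha)$ and $(P_3,\alpha)$ are admissible.
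\end{claim}

\begin{proof}
Let $g$ have vector part $u\not\equiv 0\pmod m$, and let $v$ be the vector part of an element commuting with $g$. We first show that
\begin{equation}
\label{eq-commuting}
2u\wedge v\equiv 0\pmod c.
\end{equation}
In $P_3$, this is immediate from Equation \ref{eq-commutators}. In $P_2$, we have $2u\wedge v=t\theta$ for some $t\in R$. The Pfaffian $z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}$ vanishes on the left side and equals $t^2$ on the right side. So $t^2=0$ in $\Z/c^2$, and $c$ divides $t$, as required.

Write $u=p^iu_0$, where $p^i$ divides $m/p$ and some coordinate of $u_0$ is a unit. By the choice of $c$, Equation \ref{eq-commuting} gives $u_0\wedge v\equiv 0\pmod m$. Hence $v$ is a multiple of $u_0$ modulo $m$, which proves Definition \ref{def-admissible}(i).

If $g$ were conjugate to $g^{-1}$, then $2u\equiv 0\pmod c$. If $g^3=1$, then $3u\equiv 0\pmod{c^2}$. Either congruence forces $u\equiv 0\pmod m$. This proves (ii).
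\end{proof}

\begin{claim}[The Manifolds]
\label{clm-manifolds}
For $d=2,3$, there is a closed oriented $d$-manifold $F_d$ with a principal $P_d$-bundle such that $I(F_d)=1$.
\end{claim}

\begin{proof}
Let $F_2$ be the surface of genus two, and send the standard generators of its fundamental group to $(e_1,0),\ldots,(e_4,0)$. By Equation \ref{eq-commutators}, the surface relator maps to $(0,2\theta)$, which is the identity of $P_2$. The classes $x_1$ and $x_2$ are dual to the first pair of generators, so $I(F_2)=1$ for a suitable orientation.

For $d=3$, let $E$ be the exterior of the Borromean rings, with boundary tori $T_i$, meridians $\mu_i$, and longitudes $\lambda_i$. We use the following standard facts (see \cite{milnor} for the first two). The largest quotient of $\pi_1(E)$ of nilpotency class two is the free nilpotent group of class two on $\mu_1,\mu_2,\mu_3$. In this quotient, $\lambda_i=[\mu_j,\mu_l]^{\epsilon}$ for each cyclic permutation $(i,j,l)$ of $(1,2,3)$, where $\epsilon=\pm1$ is independent of $i$. Filling $E$ along the three longitudes yields the $3$-torus.

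For $t\in\Z$, let $M_t$ be obtained from $E$ by attaching solid tori $D_i$ that kill the curves $\lambda_i\mu_i^{-t}$. The assignment $\mu_i\mapsto e_i$ defines a homomorphism $\pi_1(E)\to P_3$. By Equation \ref{eq-commutators}, it sends $\lambda_i$ to $2c\epsilon\,e_i$, which is also the image of $\mu_i^{2c\epsilon}$. It therefore defines a principal $P_3$-bundle over $F_3=M_{2c\epsilon}$.

Whenever $m$ divides $t$, there are classes $x_i\in H^1(M_t;\Z/m)$ dual to the meridians. For $F_3$, these are the classes in the definition of $I$. We check that their product does not depend on $t$. Since the linking numbers vanish, the integral class on $E$ dual to $\mu_i$ is represented by a map $f_i\colon E\to S^1$ that sends $T_j\cup T_l$ to the base point. Its composition with the standard map $S^1\to B(\Z/m)$ extends over $D_i$ because $m$ divides $t$, and it extends by the constant map over $D_j\cup D_l$. This lifts $x_i$ to $H^1(M_t,D_j\cup D_l;\Z/m)$. The product of the three lifts lies in
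\[
H^3(M_t,D_1\cup D_2\cup D_3;\Z/m)\cong H^3(E,\partial E;\Z/m),
\]
where it is determined by $f_1$, $f_2$, and $f_3$. Hence $\langle x_1x_2x_3,[M_t]\rangle$ is independent of $t$. On the torus $M_0$, the $x_i$ are the reductions of an integral basis, so this number is $\pm1$. Orient $F_3$ so that it is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main}]
Subgroups of coprime exponents in an abelian group generate their direct sum, so it suffices to treat the case in which $\ell$ is a power of a prime $p$. Let $m=\ell$ if $p$ is odd and $m=8\ell$ if $p=2$. Given $n$, choose $d\in\{2,3\}$ with $d\equiv n\pmod 2$, and assume that
\begin{equation}
\label{eq-bound}
n\geq 2|P_d|+6+d.
\end{equation}
Apply Lemma \ref{lem-models} with $P=P_d$ and $k=n-d$ to obtain models $G^{(1)},G^{(2)},\ldots$, and set $Q_i=Q(F_d,G^{(i)})$. Let $B\leq\Orb_n$ be the subgroup generated by the classes $[Q_i]$. By Lemma \ref{lem-realization}, $B$ is annihilated by $|P_d|$, which is a power of $p$.

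Suppose that $\sum_i b_i[Q_i]=0$, so that $\bigsqcup_i b_iQ_i$ is the boundary of a compact oriented orbifold $X$. Here a negative coefficient indicates reversed orientation. Fix $i$. By Lemmas \ref{lem-sector} and \ref{lem-realization}, the reduced $G^{(i)}$-sector of $X$ is a compact oriented $(d+1)$-orbifold with a principal $P_d$-bundle, and its boundary is $b_iF_d$ with the bundle of Claim \ref{clm-manifolds}. By Claim \ref{clm-groups} and Lemma \ref{lem-vanishing},
\[
8b_i=8I(b_iF_d)=0\quad\text{in }\Z/m.
\]
Thus $\ell$ divides every $b_i$.

It follows that sending $[Q_i]$ to the $i$th generator defines a surjection $B\to\bigoplus_{i=1}^\infty\Z/\ell$. In particular, $(\ell/p)B$ is infinite. By Pr\"ufer's theorem, an abelian group of bounded exponent is a direct sum of cyclic groups. Infinitely many cyclic summands of $B$ must therefore have order at least $\ell$, and so $B$ contains $\bigoplus_{i=1}^\infty\Z/\ell$.

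For $\ell=3$ and $d=3$, we have $c=3$ and $|P_3|=729$. Then \eqref{eq-bound} reads $n\geq 1467$.
\end{proof}

The manifolds $F_d$ are stably parallelizable, and $G\rtimes P$ acts holomorphically on $\PP(V\oplus\C)$. Hence the orbifolds $Q_i$ are stably almost complex, as stated in Section \ref{sec-intro}. We record an example in the least odd dimension given by the proof.

\begin{example}
\label{ex-borromean}
Let $P=(\Z/9)^3$ with product $u+v+3(u\times v)$. It is generated by $e_1,e_2,e_3$, each of order $9$, so we may use the primes $19$, $37$, and $73$ in Lemma \ref{lem-models}. This gives
\[
G=G_0\times(\Z/19)^{81}\times(\Z/37)^{81}\times(\Z/73)^{81}\subset U(732).
\]
The manifold $F_3$ is obtained by surgery on the Borromean rings with the same coefficient, $6$ or $-6$, on each component. Let $\tilde F_3$ be its $729$-fold cover from Claim \ref{clm-manifolds}. Then
\[
Q=(\tilde F_3\times\C P^{732})/(G\rtimes P)
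\]
is a closed oriented orbifold of dimension $1467$, and all of its local groups have odd order. The order of $[Q]$ is a power of $3$ between $3$ and $729$. In particular, neither $Q$ nor $Q\sqcup Q$ bounds.
\end{example}

\subsection{Classes of Order Two in Small Dimensions}
\label{subsec-two}

Classes of order two appear much earlier, since Lemma \ref{lem-parity} applies to small groups.

\begin{theorem}
\label{thrm-two}
Let $n\geq 4$ be even with $n\neq 6$. Then $\Orb_n$ has a direct summand isomorphic to an infinite direct sum of copies of $\Z/2$.
\end{theorem}

\begin{proof}
First let $n=4$. For a prime $q\equiv 1\pmod 4$, choose $s$ with $s^2\equiv-1\pmod q$, and set $\zeta=e^{2\pi i/q}$. Let $C_q\subset SO(4)$ be generated by $g=\operatorname{diag}(\zeta,\zeta^s)$, acting on $\C^2$.

The two coordinate planes are inequivalent real representations of $C_q$, so an element $h\in N(C_q)$ either preserves or exchanges them. If it preserves them, then $hgh^{-1}=g^{\pm1}$. In this case, $h$ is linear on both planes or antilinear on both, and $\det h=1$. If it exchanges them, then $hgh^{-1}=g^{\pm s}$. In this case, $h^2$ conjugates $g$ to $g^{-1}$, so $h^2\notin C_q$. Thus Lemma \ref{lem-parity} applies to $C_q$. Note also that
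\[
\tau(z,w)=(w,\bar z)
\]
normalizes $C_q$ and reverses orientation.

The lens space $S^3/C_q$ bounds a compact oriented $4$-manifold $Z$. After taking connected sums with copies of $\pm\C P^2$, we may assume that $Z$ has signature zero. Let $Q_q$ be the closed oriented orbifold obtained by gluing the cone $D^4/C_q$ to $-Z$. It has exactly one singular point.

Attach $(D^4/C_q)\times[0,1]$ to the two cones at the top of $(Q_q\sqcup Q_q)\times[0,1]$, using the identity at one end and $\tau$ at the other. As $\tau$ reverses orientation, this is an oriented cobordism from $Q_q\sqcup Q_q$ to the closed manifold $(-Z)\cup_\tau(-Z)$. That manifold has signature zero by Novikov additivity, and hence bounds. Therefore $2[Q_q]=0$, and the classes $[Q_q]$ define a homomorphism $\bigoplus_q\Z/2\to\Orb_4$. A closed orbifold has only finitely many local groups up to isomorphism, so the homomorphisms of Lemma \ref{lem-parity} combine to a map $\Orb_4\to\bigoplus_q\Z/2$. This map is a left inverse.

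Now let $n\geq 8$ and $j=(n-4)/2$. If $j$ is even, let $H$ be the group of scalar cube roots of unity on $V=\C^j$. Each element of $N(H)$ is linear or antilinear, so $H$ is chiral. If $j$ is odd, let $H=G_0$ act on $V=W\oplus\C^{j-3}$; this model is chiral by Lemma \ref{lem-chiral}. The fixed set of $H$ in $\PP(V\oplus\C)$ consists of $o$ together with $\PP(\C^j)$ or $\PP(\C^{j-3})$, respectively. By the parity of $j$, the point $o$ is the only isolated fixed point.

Consider the model $C_q\times H\subset SO(\C^2\oplus V)$. Its factors have coprime orders, so its normalizer is $N(C_q)\times N(H)$. Since $H$ is chiral, this model satisfies the hypothesis of Lemma \ref{lem-parity}. The class of
\[
Q_q\times\big(\PP(V\oplus\C)/H\big)
\]
is annihilated by $2$. Its reduced $(C_{q'}\times H)$-sector is a single point if $q'=q$ and is empty otherwise. These classes therefore span a direct summand $\bigoplus_q\Z/2$ of $\Orb_n$, as before.
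\end{proof}

\end{document}
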